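\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\con}{\mathfrak c}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\lh}{\ell g}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\MA}{\mathbf{MA}(\sigma\text{-centered})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\title{On Shelah's Answer to a Problem of Ciesielski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it Abstract.}
We give a short proof of Shelah's theorem that, under Martin's Axiom for
$\sigma$--centered forcing notions, every real function on the plane is the
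sum of a series $\sum_n g_n(x)h_n(y)$.

\setcounter{section}{-1}
\section{Introduction}

Davies \cite{Da74} derived from {\bf CH} that each $f:\bR^2\to\bR$ can be
written as
\[f(x,y)=\sum_{n=0}^\infty g_n(x)\cdot h_n(y)\]
with suitable $g_n,h_n:\bR\to\bR$. Ciesielski \cite[Problem 7]{Ci97} asked
whether this statement is equivalent to {\bf CH}. Shelah \cite[3.4]{Sh675}
showed that it is not, by deducing it from $\MA$. We regard this as the main
theorem of \cite{Sh675}, and it is the one proved here (see \ref{main}). The
results of that paper on cardinal invariants and on countably continuous
functions are separate, and we do not treat them.

The earlier arguments construct the sequences
$\langle g_n(x):n<\omega\rangle$ and $\langle h_n(y):n<\omega\rangle$ by
transfinite recursion, and much of their work goes into leaving room for the
later steps. Davies maintains an almost disjoint family of supports (see the
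account in T\"ornquist and Weiss \cite[\S2]{TW09}). Shelah's approximations
\cite[3.2]{Sh675} have seven clauses, involving a growing filter and a growing
almost disjoint family. Each step of his recursion uses the axiom to find
several auxiliary sets, and then twice more to obtain the new row and the new
column. Ros{\l}anowski and Shelah \cite{RoSh01}, in proving the statement
consistent with the failure of $\MA$, index the series by a tree. They use one
forcing notion for the row, the column and the diagonal entry, with further
dense sets to make enough terms nonzero.

Our proof needs no such bookkeeping. We fix an independent family at the start
and require the support of the $\alpha$th sequence to be {\em exactly\/} its
$\alpha$th member. This costs nothing, because the forcing argument produces
strict inequalities, and these survive the replacement of zeros by small
nonzero rationals. Independence then supplies all the room that later steps
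need. We also build a single list of sequences in place of two, so that rows,
columns and the diagonal need no separate treatment.

Several ingredients are borrowed. The recursion, and the device of correcting
one equation at a coordinate where the others vanish, come from Davies. Our
Lemma \ref{solve} is modelled on \cite[3.1]{Sh675}. Restricting the supports in
advance, and bounding sums of absolute values in the forcing order, both appear
in \cite{RoSh01}. As in that paper, the functions we obtain are rational-valued
and the series converges absolutely. No result of these papers is used in the
proof.

The first section solves a system of fewer than $\con$ linear equations on a
given support. The second section deduces the theorem.

\medskip
\noindent{\bf Notation:} As in \cite{Sh675}, $p\leq q$ means that {\em $q$ is
the stronger condition}.

\begin{notation}
\begin{enumerate}
\item $\con=|\bR|$, and $\bQ$ is the set of rationals.
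\item For a finite or infinite sequence $s$ of reals, $\lh(s)$ is its length
and $\supp(s)=\{n<\lh(s):s(n)\neq0\}$. We write $s\trianglelefteq t$ if $s$ is
an initial segment of $t$.
\item A forcing notion is $\sigma$--centered if it is a countable union of
sets in each of which any finitely many conditions have a common upper bound.
$\MA$ says that, given fewer than $\con$ dense subsets of such a forcing
notion, some directed set meets them all.
\end{enumerate}
\end{notation}

\section{Solving equations on a given support}

\begin{lemma}\label{solve}
Assume $\MA$. Let $A\subseteq\omega$ and $|I|<\con$, and let
$v_i:\omega\to\bR$ and $r_i\in\bR$ be given for $i\in I$. Suppose that
\begin{enumerate}
\item[$(\otimes)$] whenever $F\subseteq I$ is finite and $i\in F$, there are
infinitely many $n\in A$ such that $v_i(n)\neq0$ and $v_j(n)=0$ for all
$j\in F\setminus\{i\}$.
\end{enumerate}
Then there is $u:\omega\to\bQ$ with $\supp(u)=A$ such that, for every
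$i\in I$, the series $\sum_n u(n)v_i(n)$ converges absolutely to $r_i$.
\end{lemma}

\begin{proof}
If $I=\emptyset$, take the characteristic function of $A$. So let
$I\neq\emptyset$. For a finite sequence $s$ of reals, the error in the $i$th
equation is
\[e_i(s)=r_i-\sum_{n<\lh(s)}s(n)v_i(n).\]
We define a forcing notion $\bP$.

\smallskip
\noindent{\bf A condition} is a triple $(s,F,\varepsilon)$, where $s$ is a
finite sequence of rationals with $\supp(s)=A\cap\lh(s)$, $F\subseteq I$ is
finite, $\varepsilon>0$ is rational, and
\begin{equation}\tag{a}
|e_i(s)|<\varepsilon\qquad\text{for all }i\in F.
\end{equation}
{\bf The order} is given by: $(s,F,\varepsilon)\leq(t,E,\delta)$ if and only if
$s\trianglelefteq t$, $F\subseteq E$, $\delta\leq\varepsilon$, and
\begin{equation}\tag{b}
\delta+\sum_{\lh(s)\leq n<\lh(t)}|t(n)v_i(n)|\leq\varepsilon
\qquad\text{for all }i\in F.
\end{equation}

The triple $(\emptyset,\emptyset,1)$ is a condition, and transitivity follows
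by adding two instances of (b). Finitely many conditions
$(s,F_\ell,\varepsilon)$ have the upper bound
$(s,\bigcup_\ell F_\ell,\varepsilon)$. There are only countably many pairs
$(s,\varepsilon)$, so $\bP$ is $\sigma$--centered.

\begin{claim}\label{dense}
For $i\in I$ and $0<k<\omega$, the set
\[D_{i,k}=\{(t,E,\delta)\in\bP:\ i\in E,\ \lh(t)\geq k,\ \delta\leq 1/k\}\]
is dense in $\bP$.
\end{claim}

\noindent{\em Proof of the claim:}\quad
Given $(s,F,\varepsilon)\in\bP$, put $E=F\cup\{i\}$. By (a), there is a
positive rational $\delta\leq\min\{\varepsilon,1/k\}$ such that
$\delta+|e_j(s)|<\varepsilon$ for all $j\in F$. By $(\otimes)$, for each
$j\in E$ there is $n_j\in A$ with $n_j\geq\lh(s)$ at which $v_j$ is nonzero and
all $v_\ell$ with $\ell\in E\setminus\{j\}$ vanish. The $n_j$ are necessarily
distinct.

Extend $s$ to a finite sequence $t$ of reals, of length greater than $k$ and
all the $n_j$, by putting
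\[t(n_j)=e_j(s)/v_j(n_j)\qquad(j\in E)\]
and making the other new entries $0$. For $j\in E$, the only new term of the
$j$th series that can be nonzero is $t(n_j)v_j(n_j)=e_j(s)$. Hence $e_j(t)=0$,
and the new terms have absolute values adding up to $|e_j(s)|$. Therefore
\[|e_j(t)|<\delta\quad(j\in E),\qquad\quad
\delta+\sum_{\lh(s)\leq n<\lh(t)}|t(n)v_j(n)|<\varepsilon\quad(j\in F).\]
These finitely many inequalities are strict. So they remain true when each new
entry $t(n)$ with $n\in A$ is replaced by a sufficiently close {\em nonzero\/}
rational. The new entries outside $A$ stay $0$. After this change,
$(t,E,\delta)$ is a member of $D_{i,k}$ above $(s,F,\varepsilon)$, and the
claim is proved.
\medskip

By $\MA$, some directed $G\subseteq\bP$ meets every $D_{i,k}$. The union of the
first coordinates of the members of $G$ is a function $u:\omega\to\bQ$ with
$\supp(u)=A$. Fix $i$ and $k$, and take
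$(s,F,\varepsilon)\in G\cap D_{i,k}$. Above this condition, $G$ has members
with arbitrarily long first coordinates, so (b) gives
\[\sum_{n\geq\lh(s)}|u(n)v_i(n)|\leq\varepsilon.\]
Thus the $i$th series converges absolutely, and by (a) its sum is within
$2\varepsilon\leq2/k$ of $r_i$. As $k$ is arbitrary, the sum is $r_i$.
\end{proof}

\section{From independent sets to functions on the plane}

\begin{definition}
A family $\langle A_\alpha:\alpha<\con\rangle$ of subsets of $\omega$ is
{\em independent\/} if the set
$\bigcap_{\alpha\in a}A_\alpha\setminus\bigcup_{\beta\in b}A_\beta$ is infinite
whenever $a,b\subseteq\con$ are finite and disjoint and $a\neq\emptyset$.
\end{definition}

Such families exist in ZFC, by Fichtenholz and Kantorovitch \cite{FK34}. Here
is a well-known construction. List without repetitions the reals as
$\langle x_\alpha:\alpha<\con\rangle$ and the polynomials over $\bQ$ as
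$\langle P_n:n<\omega\rangle$, and put $A_\alpha=\{n:P_n(x_\alpha)>0\}$. Given
$a$ and $b$, interpolation followed by a small change of the coefficients gives
a polynomial over $\bQ$ which is positive at $x_\alpha$ for $\alpha\in a$ and
negative at $x_\beta$ for $\beta\in b$. Its positive integer multiples provide
infinitely many suitable $n$.

\begin{theorem}\label{pairs}
Assume $\MA$. For every $\rho:[\con]^2\to\bR$ there are sequences
$u_\alpha:\omega\to\bQ$ (for $\alpha<\con$) such that
\[\rho(\{\alpha,\beta\})=\sum_{n=0}^\infty u_\alpha(n)u_\beta(n)
\qquad\text{whenever }\beta<\alpha<\con,\]
each series converging absolutely.
\end{theorem}

\begin{proof}
Fix an independent family $\langle A_\alpha:\alpha<\con\rangle$. We choose
$u_\alpha$ with $\supp(u_\alpha)=A_\alpha$ by recursion on $\alpha<\con$. At
stage $\alpha$, apply \ref{solve} with
\[A=A_\alpha,\qquad I=\alpha,\qquad v_\beta=u_\beta,\qquad
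r_\beta=\rho(\{\alpha,\beta\}),\]
and let $u_\alpha$ be the resulting sequence. The lemma applies because
$|\alpha|<\con$ and, for finite $F\subseteq\alpha$ and $\beta\in F$, the set of
$n$ described in $(\otimes)$ is
\[(A_\alpha\cap A_\beta)\setminus
\bigcup_{\gamma\in F\setminus\{\beta\}}A_\gamma,\]
which is infinite by independence.
\end{proof}

\begin{conclusion}[Shelah]\label{main}
Under $\MA$, each $f:\bR^2\to\bR$ has a representation
\[f(x,y)=\sum_{n=0}^\infty g_n(x)\cdot h_n(y)\qquad(x,y\in\bR).\]
Moreover, the functions $g_n,h_n$ may be taken to map $\bR$ into $\bQ$, with
the series converging absolutely at every point.
\end{conclusion}

\begin{proof}
Take injections $\varphi,\psi:\bR\to\con$ with disjoint ranges. Put
$\rho(\{\varphi(x),\psi(y)\})=f(x,y)$ for $x,y\in\bR$, and let $\rho$ be $0$ on
all other pairs. With $u_\alpha$ given by \ref{pairs}, set
$g_n(x)=u_{\varphi(x)}(n)$ and $h_n(y)=u_{\psi(y)}(n)$.
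\end{proof}

\begin{remark}
\begin{enumerate}
\item Conclusion \ref{main} is not provable in ZFC, since it fails after adding
$\aleph_2$ Cohen reals \cite[3.6]{Sh675}. It also does not imply $\MA$
\cite{RoSh01}.
\item The same proof works for any finite number $d\geq2$ of variables. Given
$\rho:[\con]^d\to\bR$, at stage $\alpha$ use
\[I=[\alpha]^{d-1},\qquad v_a=\prod_{\beta\in a}u_\beta,\qquad
r_a=\rho(a\cup\{\alpha\}).\]
If $F\subseteq I$ is finite and $a\in F$, then every other member of $F$ has an
element outside $a$. So $(\otimes)$ is witnessed by the infinitely many $n$
that lie in $A_\beta$ for all $\beta\in a\cup\{\alpha\}$ and in no $A_\gamma$
with $\gamma\in(\bigcup F)\setminus a$. Using $d$ injections with disjoint
ranges, we find that under $\MA$ each $f:\bR^d\to\bR$ is the sum of an
absolutely convergent series $\sum_n g_{1,n}(x_1)\cdots g_{d,n}(x_d)$.
\end{enumerate}
\end{remark}

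\end{document}
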